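\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The weights on $\R^n$ for which Hardy and Lebesgue norms
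are equivalent: vanishing moments and spectral gaps
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
Secondary 42B20, 42B25, 41A05.
\endgraf {\it Key words and phrases}. Weighted Hardy space, Muckenhoupt weight,
Littlewood--Paley inequality, Riesz transform, Peetre maximal function,
spectral gap, Hermite interpolation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.}
Let $1<p<\infty$. This paper determines all weights $u$ of polynomial growth on
$\R^n$ for which the weighted Hardy space $H^p_u$ can be identified with
$L^p_u$. On the line this was done by Str\"omberg, Wheeden and Adams. In
general, $u$ must satisfy the $A_p$ condition away from finitely many points,
it must have a well-defined order at each of these points and at infinity, and
the Hermite interpolation problem given by these orders must be uniquely
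solvable. The problem is also treated for functions whose Fourier transforms
vanish on a given ball. For every doubling weight and every radius, the maximal,
Littlewood--Paley, Mikhlin and Riesz transform inequalities for such functions
are shown to be equivalent, and the weights satisfying them are characterized.
The Hardy--Littlewood maximal operator is in general unbounded for these
weights.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

The class $A_p$ consists of the weights $u$ for which maximal functions and
singular integrals are bounded on $L^p_u(\R^n)$; see \cite{Mu,HMW,CF}. The
natural test functions of Hardy space theory, however, have vanishing moments,
and for them the same inequalities hold with many more weights. For $a\ge0$ let
\[
\cS_a:=\{f\in\cS(\R^n):\ \widehat f\in C_c^\infty(\{|\xi|>a\})\},
\qquad f^+:=\sup_{t>0}|e^{t^2\Delta}f|.
\]
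The norm of $f$ in the weighted Hardy space $H^p_u$ is $\|f^+\|_{L^p_u}$, and
$\cS_0$ is dense in $H^p_u$ when $u$ is doubling \cite{ST}. One says that
$H^p_u$ and $L^p_u$ \emph{can be identified} if their norms are equivalent on
$\cS_0$ and $\cS_0$ is dense in $L^p_u$. The identification problem asks for all
weights with this property. The corresponding inequalities on $\cS_a$ with $a>0$
concern functions with a spectral gap. For the conjugate function on the circle
and $p=2$, they go back to Helson and Sarason \cite{HS}.

On the line, the case $a=0$ is well understood. Str\"omberg and Wheeden
\cite{SW1} identified $H^p_u$ with $L^p_u$ when $u=|q|^pw$, where $w\in A_p$ and
$q$ is a polynomial with real zeros, and Adams \cite{A2} obtained the converse.
Adams \cite{A1} also showed that the Hilbert transform is bounded on the
functions in $L^p_u$ whose first $N$ moments vanish exactly when $u=|q|^pw$ with
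$w\in A_p$ and $\deg q\le N$. In several variables, Adams \cite{A3} studied the
Riesz transforms of functions with vanishing moments, and Str\"omberg and Wheeden
\cite{SW2,SW3} compared Hardy and Lebesgue norms for special families of weights
with zeros.

Factorization by a polynomial is not the right description in $\R^n$, where the
answer depends on the position of the zeros. For instance, if
\[
u(x)=(1+|x|)^{-11}\prod_{i=1}^6|x-z_i|^3,\qquad x\in\R^2,
\]
with distinct points $z_i$, then $H^2_u$ can be identified with $L^2_u$ if and
only if these points do not lie on a conic (Example \ref{e1}). The results of
this paper hold for all $n\ge1$ and $1<p<\infty$, and are as follows.
\begin{itemize}
\item For each $a\ge0$ and each doubling weight, the maximal,
Littlewood--Paley, Mikhlin and Riesz transform inequalities on $\cS_a$ are
equivalent (Theorem \ref{tA}).
\item For $a=0$ they are characterized by an $A_p$ condition modulo
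polynomials, and all weights satisfying it are described explicitly
(Theorem \ref{tB}). This solves the identification problem
(Corollary \ref{cB}).
\item They hold for some $a$ exactly when the same condition holds locally. For
a prescribed $a>0$ one has to add a condition on approximation by band-limited
functions at unit scale (Theorem \ref{tC}).
\end{itemize}
To my knowledge, the solution of the identification problem for general weights
and the results for $a>0$ are new when $n\ge2$. I have not been able to consult
the full texts of \cite{A3,SW2}. I therefore claim no priority for the part of
Theorem \ref{tB} that concerns the Riesz transforms alone, nor for sufficiency in
the cases treated there. For $a>0$ the doubling property is an assumption,
whereas for $a=0$ it is a consequence of the inequalities.

Since the Hardy--Littlewood operator is not available, different kernels are
compared pointwise through the maximal functions of Peetre \cite{Pe}, as in
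\cite{ST} and \cite[Section 3.1]{LSUYY}. This reduces everything to an estimate
on one cube at a time. The main work is to show that such an estimate improves
itself. The cubes on which the $A_p$ condition fails are concentrated near
boundedly many points, because only finitely many moments are involved. Around
each such point, an average of cut-offs over many scales turns a bound for each
cube into a summable bound.

Section \ref{s2} contains the preliminary inequalities and Section \ref{s3} the
equivalence theorem. Sections \ref{s4} and \ref{s5} characterize the weights for
$a=0$ and $a>0$, respectively. Examples are given in Section \ref{s6}.

We end with notation. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. A \emph{weight}
is a non-negative locally integrable function $u$ which is not zero almost
everywhere. We write $u(E):=\int_Eu$ and
\[
\|f\|:=\Big(\int_{\R^n}|f|^pu\Big)^{1/p}.
\]
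In products with $u^{-1/p}$ we put $0\cdot\infty=0$. The \emph{cube} with centre
$z$ and \emph{radius} $r$ is $Q(z,r):=z+(-r,r)^n$, and $sQ(z,r):=Q(z,sr)$. The
weight has \emph{polynomial growth} if $u(Q(0,r))\ls r^\gamma$ for some $\gamma$
and all $r\ge1$. We denote by $\cP_M$ the polynomials of degree at most $M$, with
$\cP_{-1}=\{0\}$, and by $\cD_M$ the functions in $C_c^\infty(\R^n)$ orthogonal
to $\cP_M$. The space $\cE_a$ consists of the tempered distributions with
spectrum in $\{|\xi|\le a\}$. The Riesz transforms are $R_1,\dots,R_n$, the
Hardy--Littlewood operator is $\cM$, and $\kappa_{(t)}(x):=t^{-n}\kappa(x/t)$.
Constants in $\ls$ may depend on $n$, $p$, $u$ and other fixed data, and $N$
denotes an arbitrarily large number.

We fix $\Phi,\psi\in\cS$ such that $\widehat\Phi\in C_c^\infty$ equals $1$ near
$\{|\xi|\le1\}$, while $\widehat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and
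has no zeros in $\{3/5\le|\xi|\le5/3\}$. Put $\psi_j:=\psi_{(2^{-j})}$. There is
a function $\widetilde\psi$ of the same kind with
$f=\sum_{j\in\Z}\widetilde\psi_j*\psi_j*f$ for $f\in\cS_0$.

\section{Test functions and basic inequalities}\label{s2}

\subsection{Test functions}

In Sections \ref{s2} and \ref{s3} the weight is \emph{doubling}, that is,
$u(2Q)\ls u(Q)$. Then there are $\eps_0,D>0$ with
\begin{equation}\label{doub}
s^{\eps_0}u(Q)\ls u(sQ)\ls s^Du(Q),\qquad s\ge1.
\end{equation}
Let $I_\nu=t\nu+[0,t)^n$, $\nu\in\Z^n$. Since
$u(I_\nu)\ls(1+|\nu-\nu'|)^Du(I_{\nu'})$, Young's inequality gives, uniformly in
$t>0$,
\begin{equation}\label{young}
\sum_\nu u(I_\nu)\Big(\sum_{\nu'}\frac{|y_{\nu'}|}{(1+|\nu-\nu'|)^{b}}\Big)^s
\ls\sum_\nu u(I_\nu)|y_\nu|^s,\qquad s\ge1,\quad b>n+D/s.
\end{equation}

\begin{definition}
Let $M\ge0$ be an integer and $Q=Q(z,r)$. The class $\cT_M(Q)$ consists of all
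$\vp\in C_c^\infty(Q)$ with $|\partial^\alpha\vp|\le r^{-|\alpha|}$ for
$|\alpha|\le M+1$. Set
\begin{gather*}
\lambda(Q):=r^{-n}u(Q)^{1/p},\qquad
\beta_Q(f):=r^{-n}\sup_{\vp\in\cT_M(Q)}\Big|\int f\vp\Big|,\qquad
m_Q(f):=u(Q)^{1/p}\beta_Q(f),\\
E(f):=\Big(\sum_{\nu\in\Z^n}m_{Q(\nu,1)}(f)^p\Big)^{1/p}.
\end{gather*}
\end{definition}

All conditions below that involve $M$ become weaker when $M$ increases, so we may
and do take $M\ge2D$. If $Q\subset Q'$ have comparable radii, then
$\beta_Q\ls\beta_{Q'}$ and $m_Q\ls m_{Q'}$. A smooth partition of unity
subordinate to the cubes $Q(\nu,1)$ gives
$|\kappa*f(x)|\ls\sum_\nu(1+|x-\nu|)^{-N}\beta_{Q(\nu,1)}(f)$ for $\kappa\in\cS$.
Using \eqref{young} and the same partition, we get, for a bounded set
$\mathcal B\subset\cS$ and a fixed $R\le1$,
\begin{equation}\label{coarse}
\Big\|\sup_{\kappa\in\mathcal B}|\kappa*f|\Big\|\ls E(f),\qquad
m_{Q(z,R)}(f)\ls\sum_{\nu\in\Z^n\cap Q(z,2)}m_{Q(\nu,1)}(f).
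\end{equation}

Fix $\chi\in C_c^\infty(Q(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $Q(0,1/2)$.
For $Q=Q(z,r)$ put $\chi_Q(x):=\chi((x-z)/r)$. If $P$ is the Taylor polynomial of
degree $M$ of a smooth function $\vp$ at $z$, then Taylor's formula and the
Leibniz rule give
\begin{equation}\label{taylor}
\Big|\int f\chi_Q(\vp-P)\Big|
\ls r^{n+M+1}\beta_Q(f)\sup_Q|\nabla^{M+1}\vp|.
\end{equation}
Choose $\theta_\alpha\in C_c^\infty(Q(0,1)\setminus\overline{Q(0,1/2)})$ with
$\int\theta_\alpha x^\gamma=\delta_{\alpha\gamma}$ for $|\alpha|,|\gamma|\le M$.
The functions $\theta_\alpha^Q(x):=r^{-n-|\alpha|}\theta_\alpha((x-z)/r)$ satisfy
\begin{equation}\label{theta}
\int\theta^Q_\alpha P=\frac{\partial^\alpha P(z)}{\alpha!}\quad(P\in\cP_M),
\qquad \|\theta_\alpha^Q\|\ls r^{-|\alpha|}\lambda(Q).
\end{equation}

\begin{remark}\label{dual}
Let $V$ be a linear subspace of $\cS$ and let $\vp$ be bounded. By the
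Hahn--Banach theorem and H\"older's inequality, $|\int f\vp|\le A\|f\|$ for all
$f\in V$ if and only if $\vp-u^{1/p}h$ annihilates $V$ for some $h$ with
$\|h\|_{L^{p'}}\le A$. If $V=\cS_a$, this means that $\vp-u^{1/p}h\in\cE_a$. If
$V=\cD_M\cap C_c^\infty(\Omega)$ with $\Omega$ open, it means that
$\vp-u^{1/p}h$ agrees on $\Omega$ with an element of $\cP_M$. Taking $\vp=1$ and
$V=C_c^\infty(Q)$, we see that the supremum of $|\int g|/\|g\|$ over
$0\ne g\in C_c^\infty(Q)$ is $\|u^{-1/p}\|_{L^{p'}(Q)}$.
\end{remark}

\subsection{Peetre maximal functions}

For $f\in\cS_0$ put
\[
\psi_j^*f(x):=\sup_{y\in\R^n}\frac{|\psi_j*f(y)|}{(1+2^j|x-y|)^D},\qquad
\Lambda(f):=\sup_{j\in\Z}\|\psi_j*f\|.
\]
The next lemma is a standard estimate for doubling weights (compare \cite{ST}).
We include its short proof.

\begin{lemma}\label{l1}
For $f\in\cS_0$ and $j\in\Z$, one has
$\|\psi_j^*f\|\ls\|\psi_j*f\|\ls\|f^+\|$.
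\end{lemma}

\begin{proof}
Let $\cM_u$ be the uncentred maximal operator of the measure $u\,dx$, which is
bounded on $L^p_u$. Suppose that $t,H>0$, $x,y\in\R^n$ and $F\in C^1$ satisfy
\[
|F(y)|\ge\tfrac H2(1+|x-y|/t)^D,\qquad
t|\nabla F(z)|\ls H(1+|x-z|/t)^D\quad(z\in\R^n).
\]
Then $|F|\ge\frac H4(1+|x-y|/t)^D$ on $Q(y,ct)$ for a small constant $c$.
Averaging over $Q(y,t+|x-y|)$ and using \eqref{doub}, we obtain
$H\ls\cM_uF(x)$.

First take $F=\psi_j*f$, $t=2^{-j}$ and $H=\psi_j^*f(x)$. The gradient bound
follows from $F=\Phi_{(t/2)}*F$. Thus $\psi_j^*f\ls\cM_u(\psi_j*f)$.

Next take $H=\sup_{t,y}|e^{t^2\Delta}f(y)|(1+|x-y|/t)^{-D}$ and
$F=e^{t^2\Delta}f$, where $(t,y)$ nearly attains the supremum. Now the gradient
bound follows from the semigroup property, and so $H\ls\cM_u(f^+)(x)$. Finally,
for $s=2^{-j}$ we have $\psi_j*f=\kappa_{(s)}*e^{s^2\Delta}f$ with
$\widehat\kappa=e^{|\xi|^2}\widehat\psi$, whence $|\psi_j*f(x)|\ls H$.
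\end{proof}

\begin{lemma}\label{l2}
For $f\in\cS_0$, one has $\sup_Qm_Q(f)\ls\Lambda(f)$. If $a>0$ and $f\in\cS_a$,
then $E(f)\le c(a)\Lambda(f)$, where $c(a)<\infty$ and $c(a)\to0$ as
$a\to\infty$.
\end{lemma}

\begin{proof}
Let $\vp\in\cT_M(Q(x,r))$ and $\vp^j:=\widetilde\psi_j(-\,\cdot)*\vp$, so that
$\int f\vp=\sum_j\int(\psi_j*f)\vp^j$. We have
\[
|\vp^j(y)|\ls
\begin{cases}
(2^jr)^n(1+2^j|x-y|)^{-N},&2^jr\le1,\\
(2^jr)^{-M-1}(1+|x-y|/r)^{-N},&2^jr>1.
\end{cases}
\]
For the second line, write $\widetilde\psi$ as a sum of derivatives of order
$M+1$ of Schwartz functions. Consequently
\begin{equation}\label{pw}
\beta_{Q(x,r)}(f)\ls\sum_{j\in\Z}\min\{1,(2^jr)^{D-M-1}\}\,\psi_j^*f(x).
\end{equation}
The values of $\psi_j^*f$ on $Q(x,2^{-j})$ are comparable, so Lemma \ref{l1}
gives $\psi_j^*f(x)\ls u(Q(x,2^{-j}))^{-1/p}\Lambda(f)$. By \eqref{doub} and
$M\ge2D$,
\[
m_{Q(x,r)}(f)\ls\Lambda(f)\sum_j\min\{(2^jr)^{\eps_0/p},(2^jr)^{-1}\}
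\ls\Lambda(f).
\]
If $f\in\cS_a$, then $\psi_j*f=0$ unless $2^{j+1}>a$. Hence \eqref{pw} and Lemma
\ref{l1} give
\[
E(f)\ls\|\beta_{Q(\cdot,2)}(f)\|\ls\Lambda(f)\sum_{2^{j+1}>a}\min\{1,2^{-j}\}.
\qedhere
\]
\end{proof}

\section{Equivalence of the norm inequalities}\label{s3}

\subsection{The theorem}

\begin{theorem}\label{tA}
Let $u$ be a doubling weight and $a\ge0$. The following statements, each
required for all $f\in\cS_a$, are equivalent.
\begin{enumerate}
\item[\rm(i)] $\|f^+\|\sim\|f\|$.
\item[\rm(ii)] $\|(\sum_{j\in\Z}|\psi_j*f|^2)^{1/2}\|\sim\|f\|$.
\item[\rm(iii)] If $\sigma\in C^\infty(\R^n\setminus\{0\})$ and
$|\partial^\alpha\sigma(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$,
then $\|(\sigma\widehat f)^\vee\|\ls\|f\|$, with a constant that depends on
$\sigma$ only through the numbers $C_\alpha$.
\item[\rm(iv)] $\|R_kf\|\ls\|f\|$ for $k=1,\dots,n$.
\item[\rm(v)] $\sup_{j\in\Z}\|\psi_j*f\|\ls\|f\|$.
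\end{enumerate}
\end{theorem}

We denote the class of these weights by $W_p(a)$. Since $|f|\le f^+$, only the
upper bound matters in (i). The proof passes through the following condition, in
which $0<R\le\infty$.
\begin{enumerate}
\item[$(H_R)$] There are $M$ and $A$ such that $m_Q(g)\le A\|g\|$ whenever
$g\in\cD_M$ and $Q\cup\supp g$ is contained in a cube of radius at most $R$.
\end{enumerate}
Below, $1/a=\infty$ when $a=0$.

\subsection{Necessary conditions}

The first step in the next proof uses a test function from the theory of $C_p$
weights \cite{Sa}. The second is the classical subharmonicity argument
\cite{CZ,FS}.

\begin{lemma}\label{l3}
Statement {\rm(iv)} implies {\rm(v)}.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Q=Q(z,r)$ with $r\le1/a$, and let $S\subset Q$ have positive
measure. The function $b=\log^+(|Q|\,\cM\one_S/|S|)$ has BMO norm $O(1)$ by
\cite{CR}. Its mean over $Q$ is $O(1)$ by the weak $(1,1)$ inequality, and
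$b\ge\log(|Q|/|S|)$ almost everywhere on $S$. By \cite{FS},
$b=g_0+\sum_kR_kg_k$ modulo constants, with $\|g_k\|_\infty\ls1$. Put
$h_k=g_k\one_{2Q}$. The oscillation of $R_k(g_k-h_k)$ on $Q$ and the mean of
$|R_kh_k|$ over $Q$ are $O(1)$. Therefore
\[
b\le C+\sum_{k=1}^n|R_kh_k|\quad\text{almost everywhere on }Q.
\]
For $\eps<r$, the function $f_\eps=(\Phi_{(\eps)}-\Phi_{(r)})*h_k$ lies in
$\cS_a$ and satisfies $|f_\eps(x)|\ls(1+|x-z|/r)^{-N}$. So
$\|R_kf_\eps\|^p\ls u(Q)$. As $\eps\to0$, $R_kf_\eps$ converges almost everywhere
to $R_kh_k-(R_k\Phi)_{(r)}*h_k$, and the last term is $O(1)$. Fatou's lemma gives
\[
u(S)\log^p(|Q|/|S|)\ls u(Q).
\]
This is the $A_\infty$ condition for cubes of radius at most $1/a$. The proof in
\cite{CF} that $A_\infty$ implies $A_s$ for some $s$ uses only subcubes of a
given cube. Hence, for every sufficiently small $q>0$, these cubes satisfy
\begin{equation}\label{ainf}
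u(Q)\Big(\frac1{|Q|}\int_Q|F|^q\Big)^{p/q}\ls\int_Q|F|^pu .
\end{equation}
Fix such a $q\le1$ with $Dq/p<1$.

\emph{Step 2.} We may take $f\in\cS_a$ real. Choose an integer $k\ge1$ with
$q\ge(n-1)/(n-1+k)$, and let $U(x,t)=\Pi_t(-\Delta)^{-k/2}f(x)$, where $\Pi_t$ is
the Poisson semigroup. By \cite{CZ}, $|\nabla_{x,t}^kU|^q$ is subharmonic. It is
also bounded and continuous on the closed half-space. Thus
\[
|\Pi_tf|^q\le\Pi_t(F^q),\qquad F:=|\nabla^k_{x,t}U(\cdot,0)|.
\]
Since $F\ls\sum_{|\alpha|\le k}|R^\alpha f|$ and the Riesz transforms preserve
$\cS_a$, we have $\|F\|\ls\|f\|$.

If $\psi_j*f\ne0$, then $t:=2^{-j-1}<1/a$. With $I_\nu=t\nu+[0,t)^n$, the size of
the Poisson kernel gives
\[
\sup_{I_\nu}|\Pi_tf|^q\ls\sum_{\nu'}(1+|\nu-\nu'|)^{-n-1}
\frac1{|I_{\nu'}|}\int_{I_{\nu'}}F^q .
\]
By \eqref{young} with $s=p/q$ and by \eqref{ainf},
$\sum_\nu u(I_\nu)\sup_{I_\nu}|\Pi_tf|^p\ls\|F\|^p$. Finally,
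$\psi_j*f=\kappa_{(t)}*\Pi_tf$, where
$\widehat\kappa(\xi)=e^{|\xi|}\widehat\psi(2\xi)$ and $\kappa\in\cS$. Another
application of \eqref{young} gives $\|\psi_j*f\|\ls\|F\|\ls\|f\|$.
\end{proof}

\begin{lemma}\label{l4}
Statement {\rm(v)} implies $(H_R)$ for some $R>0$, and implies $(H_\infty)$ if
$a=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l2}, $m_Q(f)\le A\|f\|$ for all cubes $Q$ and all $f\in\cS_a$. Let
$g\in\cD_M$ be supported in $Q_0=Q(z,r)$, and put
$X:=\sup_{Q\subset2Q_0}m_Q(g)<\infty$. Let $r\le s\le1/a$ with $s$ finite, and
set $h=\Phi_{(s)}*g$. By \eqref{taylor} for the cube $2Q_0$,
\begin{equation}\label{low}
|h(x)|\ls(r/s)^{n+M+1}(1+|x-z|/s)^{-N}\beta_{2Q_0}(g).
\end{equation}
Together with \eqref{doub}, this gives $\|h\|+m_Q(h)\ls(r/s)X$ for
$Q\subset2Q_0$. The function $g-h$ is the limit in $\cS$ of
$(\Phi_{(\eps)}-\Phi_{(s)})*g\in\cS_a$. Hence $m_Q(g-h)\le A\|g-h\|$, and
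\[
X\le A\|g\|+C(r/s)X
\]
with $C\ge1$ independent of $g$, $Q_0$ and $s$. If $r\le1/(2Ca)$, we may take
$s=2Cr$ and conclude that $X\le2A\|g\|$.
\end{proof}

\subsection{Self-improvement of the condition on cubes}

Assume $(H_R)$ throughout this subsection. Decreasing $R$ if necessary, we
suppose that $R=\infty$ or $R=2^{k_0}\le1$. Put
\[
[u]_Q:=\lambda(Q)\|u^{-1/p}\|_{L^{p'}(Q)},
\]
so that $u\in A_p$ means $\sup_Q[u]_Q<\infty$.

\begin{lemma}\label{l5}
There is a set $Z\subset\R^n$ such that
\begin{equation}\label{good}
\sup\{[u]_Q:\ 5Q\cap Z=\emptyset\}<\infty .
\end{equation}
If $R=\infty$, then $Z$ is finite and non-empty. If $R<\infty$, then $Z$ contains
$\frac R4\Z^n$ and has a bounded number of points in each unit cube.
\end{lemma}

\begin{proof}
Let $d=\dim\cP_M$, and call $Q$ \emph{bad} if $[u]_Q>C_0$. Suppose that
$Q_0,\dots,Q_d$ are bad and that their doubles are disjoint and lie in one cube
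of radius at most $R$. By Remark \ref{dual}, there are $g_i\in C_c^\infty(Q_i)$
with $\|g_i\|=1$ and $\lambda(Q_i)|\int g_i|>C_0$. Some combination
$g=\sum c_ig_i$ with $\max|c_i|=1$ belongs to $\cD_M$. For an index $i$ with
$|c_i|=1$,
\[
C_0<\lambda(Q_i)\Big|\int g\chi_{2Q_i}\Big|\ls m_{2Q_i}(g)\le A(d+1).
\]
We fix $C_0$ so large that this is impossible.

Let $\mathcal F$ be a family of cubes in which no $d+1$ have disjoint doubles. We
claim that some set of at most $d$ points meets $\overline{4Q}$ for every
$Q\in\mathcal F$. If $\mathcal F$ is finite, go through it in order of increasing
radius, and select a cube whenever its double misses the doubles selected
earlier. The centres of the selected cubes have the required property. The
general case follows from the finite intersection property in the compact space
$(\R^n\cup\{\infty\})^d$.

If $R=\infty$, apply the claim to all bad cubes and add the origin. If
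$R<\infty$, apply it, for each cell $R\nu+[0,R)^n$, to the bad cubes of radius at
most $R/8$ centred in that cell, and discard superfluous points. Let $Z$ be the
union of these sets and $\frac R4\Z^n$. A cube with $5Q\cap Z=\emptyset$ then has
radius at most $R/40$, and so it is not bad.
\end{proof}

The next lemma is the main step. The average in its proof is a version of the
logarithmic cut-off used in capacity estimates, corrected so that moments vanish.

\begin{lemma}\label{l6}
Let $z\in\R^n$, $Q_k=Q(z,2^k)$, $f\in\cS$ and $m_k=m_{Q_k}(f)$. If $R=\infty$ and
$f$ is orthogonal to $\cP_M$, then
\[
\sum_{k\in\Z}m_k^p\ls\|f\|^p.
\]
If $R=2^{k_0}$, then
$\sum_{k\le k_0}m_k^p\ls\|f\one_{Q_{k_0}}\|^p+m_{k_0}^p$. The constants do not
depend on $z$.
\end{lemma}

\begin{proof}
The sums are finite. For $k\to-\infty$ this follows from \eqref{doub} and
$m_k\ls u(Q_k)^{1/p}\|f\|_\infty$. For $k\to\infty$, the moment conditions give
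$m_k=O(2^{k(D/p-n-M-1)})$.

Write $\chi_k=\chi_{Q_k}$, and define
\[
b_k:=\sum_{|\alpha|\le M}\Big(\int f(y)\chi_k(y)(y-z)^\alpha\,dy\Big)
\theta^{Q_k}_\alpha,\qquad g_k:=f\chi_k-b_k .
\]
Then $g_k\in\cD_M$, $|b_k|\ls\beta_{Q_k}(f)$ and $\|b_k\|\ls m_k$. The $b_k$ are
supported in the disjoint sets $Q_k\setminus\overline{Q_{k-1}}$. Let $l\ge1$ and
$2^{k+l}\le R$, and put
\[
g:=\frac1l\sum_{i=1}^l(g_{k+i}-g_{k-i})\in\cD_M .
\]
In what follows, $C$ is independent of $l$. By disjointness,
\[
\|g\|\le\|f\one_{Q_{k+l}\setminus Q_{k-l-1}}\|
+\frac Cl\Big(\sum_{|i|\le l}m_{k+i}^p\Big)^{1/p}.
\]
Let $\vp\in\cT_M(Q_k)$ and $i\ge1$. Since $g_{k+i}=f$ on $Q_k$, we have
$\int g_{k+i}\vp=\int f\vp$. In $\int g_{k-i}\vp$ we may subtract the Taylor
polynomial of $\vp$ at $z$. Then \eqref{taylor}, the bound for $b_{k-i}$ and
\eqref{doub} give
\[
\lambda(Q_k)\Big|\int g_{k-i}\vp\Big|
\le C2^{-i(n+M+1)}u(Q_k)^{1/p}\beta_{Q_{k-i}}(f)\le C2^{-i}m_{k-i}.
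\]
Thus $m_k\le m_{Q_k}(g)+\frac Cl\sum_{i=1}^l2^{-i}m_{k-i}$. Applying $(H_R)$ to
$g$, we find
\begin{equation}\label{absorb}
m_k^p\le C\|f\one_{Q_{k+l}\setminus Q_{k-l-1}}\|^p
+Cl^{-p}\sum_{|i|\le l}m_{k+i}^p .
\end{equation}
Since $p>1$, we can fix $l$ with $C(2l+1)l^{-p}\le1/2$. If $R=\infty$, sum
\eqref{absorb} over $k\in\Z$ and absorb the last term. If $R=2^{k_0}$, sum over
$k\le k_0-l$, use $m_k\ls m_{k_0}$ for the remaining $l$ indices, and absorb in
the same way.
\end{proof}

Call an operator $Tf=\sup_i|K_i*f|$ \emph{standard} if the following two
conditions hold. The $K_i$ are tempered distributions, smooth off the origin,
with $|\partial^\alpha K_i(x)|\le C_\alpha|x|^{-n-|\alpha|}$ for all $\alpha$ and
$i$. Moreover, $T$ is bounded on $L^p_w$ for each $w\in A_p$, with a bound
controlled by the $A_p$ constant of $w$. By \cite{Mu,KW}, the operators
$f\mapsto f^+$ and $f\mapsto\sup_j|\psi_j*f|$ and the multipliers in (iii) are
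standard.

\begin{proposition}\label{p1}
Assume $(H_R)$ and let $T$ be standard. If $R=\infty$, then $\|Tf\|\ls\|f\|$ for
$f\in\cS_0$. If $R<\infty$ and $a>0$, then
\[
\|Tf\|\le C_a\,(\|f\|+E(f)),\qquad f\in\cS_a .
\]
The constants depend on $T$ only through the bounds in the definition of a
standard operator.
\end{proposition}

\begin{proof}
Take $Z$ from Lemma \ref{l5}, and let $\rho(x)$ be the distance from $x$ to $Z$
in the maximum norm. For $x\notin Z$, let $t=t(x)$ be the power of two with
$\rho(x)/64<t\le\rho(x)/32$. Write $\chi^s=\chi_{Q(0,s)}$, and split each
$K=K_i$ as
\[
K=K\chi^t+\sum_{t<2^k\le R/64}K(\chi^{2^k}-\chi^{2^{k-1}})+K^\infty .
\]
Here $K^\infty=0$ if $R=\infty$. Otherwise $K^\infty=K(1-\chi^{R/64})$, and
$t\le R/256$.

\emph{The first term.} Take a Whitney covering of $\R^n\setminus Z$ by cubes
$W=Q(x_W,\rho(x_W)/100)$ such that the cubes $10W$ have bounded overlap. Put
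$f_W=f\chi_{10W}$. For $x\in W$, the number $t$ is comparable to the radius of
$W$, and $Q(x,t)\subset5W$. Hence
\[
|(K\chi^t)*f(x)|=|(K\chi^t)*f_W(x)|\le Tf_W(x)+C\cM f_W(x).
\]
Every cube $Q\subset10W$ satisfies $5Q\cap Z=\emptyset$. By \eqref{good},
repeated reflection in the faces of $10W$ extends $u|_{10W}$ to an $A_p$ weight
on $\R^n$ with constant independent of $W$, as in \cite{Ry}. Therefore
$\int_W(Tf_W+\cM f_W)^pu\ls\int_{10W}|f|^pu$. Summing over $W$, we see that the
first term contributes $O(\|f\|)$.

\emph{The middle terms.} Let $z\in Z$ be nearest to $x$. If $2^k>t$, then
$Q(x,2^k)\subset Q(z,2^{k+6})$, and the kernel bounds give
\[
|(K(\chi^{2^k}-\chi^{2^{k-1}}))*f(x)|\ls\beta_{Q(x,2^k)}(f)
\ls\beta_{Q(z,2^{k+6})}(f).
\]
So these terms contribute at most $C\sum_{z\in Z}F_z(x)$, where
\[
F_z:=\sum_{2^k\le R}\beta_{Q(z,2^k)}(f)\one_{Q(z,2^k)} .
\]
In the notation of Lemma \ref{l6}, \eqref{doub} gives
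\[
\|F_z\one_{Q_j\setminus Q_{j-1}}\|\ls
\sum_{k\ge j,\ 2^k\le R}2^{-(k-j)\eps_0/p}m_k,
\]
so that $\|F_z\|^p\ls\sum_{2^k\le R}m_k^p$. At each point, only boundedly many
$F_z$ are non-zero. By Lemma \ref{l6} and \eqref{coarse}, $\|\sum_zF_z\|$ is
$O(\|f\|)$ if $R=\infty$, and $O(\|f\|+E(f))$ otherwise.

\emph{The last term.} Let $R<\infty$, and choose $\eta$ with
$\widehat\eta\in C_c^\infty(\{|\xi|<a\})$ equal to $1$ near the origin. Then
$K^\infty*f=(K^\infty-\eta*K^\infty)*f$. We have
$|\partial^\alpha K^\infty(x)|\ls(1+|x|)^{-n-|\alpha|}$, while $\eta$ has
integral $1$ and vanishing moments of all positive orders. By Taylor's formula,
the kernels $K^\infty-\eta*K^\infty$ form a bounded subset of $\cS$. Their
contribution is $O(E(f))$ by \eqref{coarse}.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}

Statement (v) follows from (i) by Lemma \ref{l1}, from (iv) by Lemma \ref{l3},
and trivially from (ii). Clearly (iii) implies (iv).

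Assume (iii). Let $T_\epsilon f=\sum_j\epsilon_j\psi_j*f$ and
$\widetilde T_\epsilon f=\sum_j\epsilon_j\widetilde\psi_j*f$, with independent
random signs. These operators preserve $\cS_a$ and are uniformly bounded on it,
and $f=\mathbb E\,\widetilde T_\epsilon T_\epsilon f$. Hence
$\|f\|^p\sim\mathbb E\|T_\epsilon f\|^p$, and Khintchine's inequality gives (ii).

Finally, assume (v). Lemma \ref{l4} gives $(H_R)$, with $R=\infty$ if $a=0$. If
$a>0$, Lemma \ref{l2} gives $E(f)\ls\|f\|$ on $\cS_a$. Proposition \ref{p1} now
yields (i) and (iii). \qed

\section{Functions with vanishing moments}\label{s4}

\subsection{Description of the weights}

Write $\lambda_z(r):=\lambda(Q(z,r))=r^{-n}u(Q(z,r))^{1/p}$.

\begin{definition}
Let $\mu\ge0$ be an integer. A doubling weight has \emph{order $\mu$ at $z$} if
there is $\eps>0$ such that, for $0<r<s\le1$,
\begin{equation}\label{order}
\frac{\lambda_z(s)}{\lambda_z(r)}\ls\Big(\frac sr\Big)^{\mu-\eps}
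\qquad\text{and, if $\mu\ge1$,}\qquad
\frac{\lambda_z(s)}{\lambda_z(r)}\gtrsim\Big(\frac sr\Big)^{\mu-1+\eps}.
\end{equation}
It has \emph{order $\mu$ at infinity} if \eqref{order} holds with $z=0$ for
$1\le r<s$.
\end{definition}

\begin{theorem}\label{tB}
For a weight $u$ of polynomial growth, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] One of the statements {\rm(i)--(v)} of Theorem \ref{tA} holds on
$\cS_0$.
\item[\rm(b)] $u\in W_p(0)$, that is, $u$ is doubling and all five hold on
$\cS_0$.
\item[\rm(c)] $u$ is doubling and, for some $M$,
\[
\sup_Q\ \sup_{\vp\in\cT_M(Q)}\ \inf_{P\in\cP_M}\
\frac{u(Q)^{1/p}}{|Q|}\,\big\|(\vp-P)u^{-1/p}\big\|_{L^{p'}(\R^n)}<\infty .
\]
\item[\rm(d)] $u$ is doubling, and there is a finite non-empty set $Z$ such that:
\begin{enumerate}
\item[\rm(d1)] $u$ satisfies the $A_p$ condition uniformly on the cubes with
$5Q\cap Z=\emptyset$;
\item[\rm(d2)] $u$ has an order $\mu_z$ at each $z\in Z$ and an order
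$\mu_\infty$ at infinity;
\item[\rm(d3)] the map
$J:P\mapsto(\partial^\alpha P(z))_{z\in Z,\,|\alpha|<\mu_z}$, defined on
$\cP_{\mu_\infty-1}$, is surjective.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cB}
Let $u$ have polynomial growth. Then $H^p_u$ and $L^p_u$ can be identified if and
only if {\rm(d)} holds with $J$ bijective. In general, under {\rm(d)}, the
closure of $\cS_0$ in $L^p_u$ has codimension
\[
\binom{n+\mu_\infty-1}{n}-\sum_{z\in Z}\binom{n+\mu_z-1}{n}.
\]
\end{corollary}

\subsection{Proofs of Theorem \ref{tB} and Corollary \ref{cB}}

We need one elementary fact.

\begin{lemma}\label{l7}
Suppose that $b_k>0$ and $\sum_{k=i}^lb_k\ls b_i+b_l$ for $0\le i\le l$. Then,
for some $\eps>0$, either $b_l\ls2^{-\eps(l-i)}b_i$ for all $0\le i\le l$, or
$b_i\ls2^{-\eps(l-i)}b_l$ for all $0\le i\le l$.
\end{lemma}

\begin{proof}
If $\liminf b_l=0$, then $t_i:=\sum_{k\ge i}b_k\le Cb_i$. So
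$t_{i+1}\le(1-1/C)t_i$, which gives the first alternative. Otherwise $b_0\ls b_l$
for all $l$, and $s_l:=\sum_{k\le l}b_k\le Cb_l$. Then $s_{l-1}\le(1-1/C)s_l$,
which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
\emph{{\rm(a)} is equivalent to {\rm(b)}.} By Theorem \ref{tA}, it suffices to
show that (a) forces $u$ to be doubling. Each of (i)--(v) gives
$\|K*f\|\ls\|f\|$ on $\cS_0$, uniformly for all dyadic dilates of $K$, where $K$
is the Gaussian, or $\psi$, or the kernel of $R_1$. This inequality extends to
$\cD_M$ when $M$ exceeds the growth exponent of $u$. Indeed, by \eqref{low}, which
does not involve the weight, $(\Phi_{(1/s)}-\Phi_{(s)})*g\to g$ in $L^p_u$ as
$s\to\infty$. The Fourier transforms converge in $L^1$, so Fatou's lemma applies.

None of the three kernels agrees with a polynomial on an open set. So for each
$y\in\overline{Q(0,4)}$ there is $g\in\cD_M$, supported in $Q(0,1)$, with
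$K*g(y)\ne0$. By compactness, finitely many such functions satisfy
$\sum_i|K*g_i|\ge1$ on $Q(0,4)$. Testing on their translates and dyadic dilates
gives $u(4Q)\ls u(Q)$ for all cubes of dyadic radius. Hence $u$ is doubling.

\emph{{\rm(b)} is equivalent to {\rm(c)}.} By Remark \ref{dual}, the inequality
in (c) is $(H_\infty)$. Apply Lemma \ref{l4} and Proposition \ref{p1}.

\emph{{\rm(c)} implies {\rm(d)}.} Lemma \ref{l5} gives $Z$ and (d1). Fix
$z\in\R^n$, an integer $0\le j\le M$ and a multi-index $\alpha$ with
$|\alpha|=j$. Put $Q_k=Q(z,2^k)$ and $b_k=(2^{-kj}\lambda(Q_k))^p$. For $i<l$,
\eqref{theta} shows that $g=\theta_\alpha^{Q_i}-\theta_\alpha^{Q_l}$ belongs to
$\cD_M$ and that $\|g\|^p\ls b_i+b_l$. For $i<k<l$ we have
$\int g\chi_{Q_k}(x-z)^\alpha=1$, and so $m_{Q_k}(g)^p\gtrsim b_k$. By Lemma
\ref{l6},
\[
\sum_{k=i}^lb_k\ls b_i+b_l .
\]
Apply Lemma \ref{l7} to $(b_k)_{k\ge0}$ and to $(b_{-k})_{k\ge0}$. On each of the
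ranges $r<s\le1$ and $1\le r<s$, one of the bounds
\[
\lambda_z(s)/\lambda_z(r)\ls(s/r)^{j-\eps},\qquad
\lambda_z(s)/\lambda_z(r)\gtrsim(s/r)^{j+\eps}
\]
holds throughout. The first holds for $j=M$ by \eqref{doub}. The least $j$ for
which it holds is the required order. This proves (d2), with all orders at
most $M$.

Suppose that $J$ is not surjective. Then there are numbers $c_{z\alpha}$, not all
zero, such that
$\tau(P):=\sum_{z\in Z}\sum_{|\alpha|<\mu_z}c_{z\alpha}\partial^\alpha P(z)/\alpha!$
vanishes on $\cP_{\mu_\infty-1}$. By \eqref{theta},
\[
g:=\sum_{z\in Z}\sum_{|\alpha|<\mu_z}c_{z\alpha}\theta_\alpha^{Q(z,r)}
-\sum_{\mu_\infty\le|\alpha|\le M}\tau(x^\alpha)\theta_\alpha^{Q(0,s)}
\]
belongs to $\cD_M$. By \eqref{theta} and \eqref{order}, $\|g\|\to0$ as $r\to0$
and $s\to\infty$. On the other hand, for a fixed small $\delta$ and
$|\alpha|<\mu_z$, we have $\int g\chi_{Q(z,\delta)}(x-z)^\alpha=c_{z\alpha}$ once
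$r$ is small and $s$ is large. This contradicts $(H_\infty)$.

\emph{{\rm(d)} implies {\rm(c)}.} As in \cite{A1,SW1}, we subtract an
interpolating polynomial. Surjectivity of $J$ gives $\mu_z\le\mu_\infty$. Take
$M\ge\mu_\infty$ and fix a linear right inverse of $J$. Choose dyadic numbers
$\delta\le1\le L$ such that the cubes $Q(z,4\delta)$, $z\in Z$, are disjoint and
lie in $Q(0,L/4)$. Put
\[
A(z,s):=Q(z,s)\setminus Q(z,s/2),\qquad
\Omega:=Q(0,L)\setminus\bigcup_{z\in Z}Q(z,\delta).
\]
Each $A(z,s)$ with $z\in Z$ and $s\le\delta$, and each $A(0,s)$ with $s>L$, is
covered by boundedly many cubes of radius $s/100$ to which (d1) applies. Finitely
many cubes to which (d1) applies cover $\Omega$. Thus, with $s$ running over
dyadic numbers,
\begin{equation}\label{annuli}
\|hu^{-1/p}\|_{L^{p'}}\ls\sup_\Omega|h|
+\sum_{z\in Z}\sum_{s\le\delta}\frac{\sup_{A(z,s)}|h|}{\lambda_z(s)}
+\sum_{s>L}\frac{\sup_{A(0,s)}|h|}{\lambda_0(s)}.
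\end{equation}
If $r$ and $s$ stay in a range on which \eqref{order} holds, then
\begin{equation}\label{sums}
\sum_{s\le r}\frac{(s/r)^\mu}{\lambda_z(s)}\ls\frac1{\lambda_z(r)}
\qquad\text{and, if $\mu\ge1$,}\qquad
\sum_{s\ge r}\frac{(s/r)^{\mu-1}}{\lambda_z(s)}\ls\frac1{\lambda_z(r)}.
\end{equation}

Let $\vp\in\cT_M(Q)$. We need a polynomial $P$ for which $h=\vp-P$ satisfies
$\|hu^{-1/p}\|_{L^{p'}}\ls1/\lambda(Q)$. If $5Q\cap Z=\emptyset$, take $P=0$.
Otherwise, after enlarging $Q$ by a bounded factor, we are in one of the
following two cases, with $r$ dyadic.

\emph{Case 1: $Q=Q(z,r)$ with $z\in Z$ and $r\le\delta$.} Put $\mu=\mu_z$. If
$\mu=0$, take $P=0$ and use \eqref{annuli} and \eqref{sums}. If $\mu\ge1$, use
the right inverse of $J$ to choose $P\in\cP_{\mu_\infty-1}$ such that all
derivatives of $h$ of order less than $\mu_{z'}$ vanish at each $z'\in Z$. The
coefficients of $P$ are $O(r^{1-\mu})$. Taylor's formula at $z$ gives
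\[
\sup_{A(z,s)}|h|\ls
\begin{cases}(s/r)^\mu,&s\le r,\\ (s/r)^{\mu-1},&r<s\le\delta.\end{cases}
\]
By \eqref{sums}, these annuli contribute $O(1/\lambda_z(r))$ to \eqref{annuli}.
Elsewhere $h=-P$. Thus $r^{\mu-1}|h|$ is $O(s^{\mu_{z'}})$ on $A(z',s)$ for
$z'\ne z$, is $O(1)$ on $\Omega$, and is $O(s^{\mu_\infty-1})$ on $A(0,s)$ for
$s>L$. By \eqref{order}, the remaining terms total
$O(r^{1-\mu})=O(1/\lambda_z(r))$.

\emph{Case 2: $Q=Q(0,r)$ with $r\ge L$.} Put $\mu=\mu_\infty$, and let $P_1$ be
the Taylor polynomial of $\vp$ of degree $\mu-1$ at $0$. On $Q(0,L)$, all
derivatives of $\vp-P_1$ of order at most $\mu$ are $O(r^{-\mu})$. Choose
$P_2\in\cP_{\mu-1}$, with coefficients $O(r^{-\mu})$, such that $h=\vp-P_1-P_2$
vanishes to order $\mu_z$ at each $z\in Z$. If $\mu=0$, then $P_1=P_2=0$. Now
$|h|\ls r^{-\mu}s^{\mu_z}$ on $A(z,s)$ for $s\le\delta$, and $|h|\ls r^{-\mu}$ on
$\Omega$. These terms total $O(r^{-\mu})=O(1/\lambda_0(r))$. On $A(0,s)$ we have
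$|h|\ls(s/r)^\mu$ for $L<s\le r$. For $s>r$ we have $|h|\ls(s/r)^{\mu-1}$ there
if $\mu\ge1$, and $h=0$ there if $\mu=0$. The required bound follows from
\eqref{annuli} and \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cB}]
By Theorem \ref{tB}, the two norms are equivalent on $\cS_0$ exactly when (d)
holds. Assume (d). The annihilator of $\cS_0$ in the dual of $L^p_u$ consists of
the polynomials $P$ with $Pu^{-1/p}\in L^{p'}$. By \eqref{annuli} and
\eqref{order}, it contains $\ker J$. Conversely, for such a polynomial H\"older's
inequality gives
\[
\sup_Q|P|\ls|Q|^{-1}\int_Q|P|\ls\lambda(Q),
\]
with constants depending on $P$. By \eqref{order}, $P\in\cP_{\mu_\infty-1}$ and
$P$ vanishes to order $\mu_z$ at each $z\in Z$. So the annihilator is $\ker J$,
and its dimension is the stated number because $J$ is surjective.
\end{proof}

\section{Functions with a spectral gap}\label{s5}

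When $a>0$, the weight may fail the $A_p$ condition at infinitely many points.
Polynomials then serve only locally, and band-limited functions take their place
globally.

\begin{theorem}\label{tC}
Let $u$ be a doubling weight.

{\rm(a)} The weight belongs to $W_p(a)$ for some $a>0$ if and only if, for some
$M$ and some $R\in(0,\infty)$,
\begin{equation}\label{loc}
\sup_{z\in\R^n}\ \sup_{Q\subset Q(z,R)}\ \sup_{\vp\in\cT_M(Q)}\
\inf_{P\in\cP_M}\ \frac{u(Q)^{1/p}}{|Q|}\,
\big\|(\vp-P)u^{-1/p}\big\|_{L^{p'}(Q(z,R))}<\infty .
\end{equation}

{\rm(b)} Let $a>0$ be given. Then $u\in W_p(a)$ if and only if, for some $M$ and
$R$, condition \eqref{loc} holds and
\begin{equation}\label{int}
\inf_{G\in\cE_a}\Big\|\Big(\sum_{\nu\in\Z^n}c_\nu\vp_\nu-G\Big)u^{-1/p}
\Big\|_{L^{p'}(\R^n)}^{p'}
\ls\sum_{\nu\in\Z^n}|c_\nu|^{p'}u(Q(\nu,1))^{1-p'}
\end{equation}
for all finitely supported sequences $(c_\nu)$ and all
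$\vp_\nu\in\cT_M(Q(\nu,1))$.
\end{theorem}

\begin{proof}
By Remark \ref{dual}, \eqref{loc} is $(H_R)$. By the same remark and the duality
of $\ell^p$ and $\ell^{p'}$, \eqref{int} says that $E(f)\ls\|f\|$ on $\cS_a$.
Both conditions are necessary for $u\in W_p(a)$, by Lemmas \ref{l4} and \ref{l2}.
Together they are sufficient, by Proposition \ref{p1}. This proves (b) and the
necessity in (a).

Now assume only \eqref{loc}. Let $a\ge1$ and $f\in\cS_a\subset\cS_1$. Apply
Proposition \ref{p1} on $\cS_1$ to $Tf=\sup_j|\psi_j*f|$, and then Lemma
\ref{l2}. We get
\[
\Lambda(f)\le C_1\big(\|f\|+c(a)\Lambda(f)\big),
\]
where $C_1$ does not depend on $a$. Since $\Lambda(f)<\infty$ and $c(a)\to0$,
statement (v) of Theorem \ref{tA} holds for all large $a$.
\end{proof}

\section{Examples}\label{s6}

\subsection{Finitely many zeros}

For $n=1$, the map $J$ is surjective exactly when $\sum_z\mu_z\le\mu_\infty$, and
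bijective exactly when equality holds. This agrees with the polynomial weights
of \cite{A1,A2,SW1}. For $n\ge2$, the orders alone do not decide the matter.

\begin{example}\label{e1}
Let $n=p=2$, let $Z\subset\R^2$ be finite and non-empty, let $k\ge1$ be an
integer, and put
\[
u(x):=(1+|x|)^{2k+1}\prod_{z\in Z}\Big(\frac{|x-z|}{1+|x|}\Big)^3 .
\]
This weight is doubling and satisfies (d1). We have $\lambda_z(r)\sim r^{1/2}$
for $z\in Z$ and $r\le1$, and $\lambda_0(r)\sim r^{k-1/2}$ for $r\ge1$. So
$\mu_z=1$ and $\mu_\infty=k$. Hence $u\in W_2(0)$ if and only if every function
on $Z$ is the restriction of a polynomial of degree less than $k$.

For three points and $k=2$, the spaces $H^2_u$ and $L^2_u$ can be identified if
and only if the points are not collinear. For six points and $k=3$, they can be
identified if and only if the points do not lie on a conic, possibly degenerate.
In the exceptional configurations, all five inequalities of Theorem \ref{tA} fail
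on $\cS_0$. In particular, $W_2(0)$ is not invariant under bi-Lipschitz changes
of variable in the plane, although $A_2$ is.
\end{example}

\subsection{Periodic zeros}

\begin{example}
Let $\gamma>n/p'$ with $\gamma-n/p'\notin\Z$. By Theorem \ref{tB}(d) with
$Z=\{0\}$, the weight $|x|^{\gamma p}$ satisfies Theorem \ref{tB}(c). On every
cube of a small fixed radius, the doubling weight
\[
u(x):=\dist(x,\Z^n)^{\gamma p}
\]
is uniformly comparable to a translate of $|x|^{\gamma p}$. It therefore
satisfies \eqref{loc}, and $u\in W_p(a)$ for all large $a$. On the other hand,
$u^{1-p'}$ fails to be integrable near every lattice point. So (d1) fails for
every finite set, and $u\notin W_p(0)$.
\end{example}

\end{document}
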